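# Non-relativistic limit of Lovelock-Cartan gravity in any dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the non-relativistic limits of first order Lovelock-Cartan gravity in every dimension $D\ge4$. First, we classify all gauge invariant actions that are polynomial in the Galilei gauge fields and their exterior derivatives. Second, we show that such a theory is a limit of Mardones-Zanelli theories if and only if it is invariant under the joint reversal of time and one spatial axis. All Galilei theories are limits precisely when $D=4$, $7$ or $11$. In every theory of the class, the Newtonian potential drops out of the field equations for torsionless geometries. Finally, we find the general local vacuum solution in four dimensions. Absolute time is forced, and an accidental gauge symmetry removes all local degrees of freedom. Contrary to earlier claims, the boost connection is not determined and a non-zero cosmological constant is consistent.

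## 1 Introduction

A relativistic theory of gravity can have several non-relativistic limits, depending on how its fields and couplings scale with the speed of light $c$. The simplest one to take in the action is the Inönü-Wigner contraction of the first order formalism. For the Einstein-Hilbert action it gives Galilei gravity, in which part of the connection is a Lagrange multiplier and the boost connection is absent [1]. The Einstein-Hilbert action is only one member of the Lovelock-Cartan family of Mardones and Zanelli (MZ) [2, 3], which also contains higher curvature and torsional terms.

Guerrieri and Sobreiro [4] contracted the four-dimensional MZ action with a particular scaling of its couplings. The resulting *Galilei-Cartan* (GC) action contains the boost connection. They concluded that its field equations are fully determined, that absolute time can be imposed under suitable conditions, and that the cosmological constant must vanish. They left other dimensions open. The four-dimensional Carroll limit was studied in [5], and the four-dimensional Carroll invariant Lagrangians were classified in [6]. Non-relativistic limits of higher curvature theories have been studied in the metric formalism [7, 8].

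In this work we treat all dimensions $D\ge4$ and all scalings of the couplings. We first prove a Galilean counterpart of the MZ theorem. The Galilei group is not reductive, and in most dimensions it admits Lagrangians with no relativistic origin. We identify and count them. We then solve the four-dimensional theory, which strengthens the conclusion of [4] on absolute time and corrects the other two.

Section 2 recalls the MZ family and Section 3 contracts its building blocks. Section 4 contains the results valid in any dimension. Section 5 is devoted to four dimensions, and Section 6 to our conclusions. A lemma from invariant theory is proved in Appendix A.

## 2 Lovelock-Cartan gravity

Let $D=n+1\ge4$ and $\eta=\mathrm{diag}(-,+,\dots,+)$. The fields are an invertible vielbein $E^A$ and a Lorentz connection $Y^{AB}$, with torsion $W=dE+YE$ and curvature $\Omega=dY+YY$. Wedge products are implicit. Define

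$$
\begin{aligned}
\mathcal A_k&=E_A(\Omega^kE)^A\quad(k\text{ odd}),&\qquad \mathcal B_k&=E_A(\Omega^kW)^A\quad(k\ge0),\\
\mathcal C_k&=W_A(\Omega^kW)^A\quad(k\text{ even}),&\mathcal P_j&=\mathrm{tr}\,\Omega^{2j}\quad(j\ge1).
\end{aligned}\tag{2.1}
$$

Their form degrees are $2k+2$, $2k+3$, $2k+4$ and $4j$, respectively. The Bianchi identities give

$$
d\mathcal A_k=-2\mathcal B_k\quad(k\text{ odd}),\qquad d\mathcal B_k=\mathcal C_k-\mathcal A_{k+1}\quad(k\text{ even}),\qquad d\mathcal P_j=0.\tag{2.2}
$$

An MZ Lagrangian [2, 3] is a linear combination of three kinds of terms:

- the Lovelock forms $\mathcal L_p=\epsilon_{A_1\dots A_D}\Omega^{A_1A_2}\cdots\Omega^{A_{2p-1}A_{2p}}E^{A_{2p+1}}\cdots E^{A_D}$;
- monomials of degree $D$ in the forms (2.1);
- Chern-Simons forms of monomials of degree $D+1$ in the $\mathcal P_j$.

We omit the Euler form $\mathcal L_{D/2}$, which does not affect the field equations.

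## 3 Inönü-Wigner contraction

With $a,b=1,\dots,n$, we set

$$
E^0=c\,q,\qquad E^a=e^a,\qquad Y^{ab}=\omega^{ab},\qquad Y^a{}_0=\theta^a/c .\tag{3.1}
$$

Our boost connection $\theta^a$ is one half of that of [4]. Let $\mathcal D$ be the covariant derivative of $\omega$. The Galilei field strengths are

$$
Q=dq,\qquad T^a=\mathcal De^a+\theta^aq,\qquad R=d\omega+\omega\omega,\qquad S^a=\mathcal D\theta^a .\tag{3.2}
$$

A dot denotes contraction with $\delta_{ab}$. Then

$$
W^0=cQ+\theta\cdot e/c,\qquad W^a=T^a,\qquad \Omega^a{}_0=S^a/c,\qquad \Omega^{ab}=R^{ab}+\theta^a\theta^b/c^2 .\tag{3.3}
$$

The Galilei gauge group consists of local rotations and local boosts. Boosts leave $q,\omega,Q,R$ unchanged and act on the other forms by

$$
\delta e=\lambda q,\qquad \delta\theta=-\mathcal D\lambda,\qquad \delta T=\lambda Q,\qquad \delta S=-R\lambda .\tag{3.4}
$$

Hence the spatial vectors

$$
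U=Re+Sq,\qquad V=RT+SQ\tag{3.5}
$$

are boost invariant. The first Bianchi identity reads $\mathcal DT+\theta Q=U$.

By (3.3), the spatial components of $\Omega E$ and $\Omega W$ tend to $U$ and $V$, while their time components are $S\cdot e/c$ and $S\cdot T/c$. Therefore, as $c\to\infty$, the forms (2.1) other than $\mathcal B_0$ and $\mathcal C_0$ tend to

$$
\begin{aligned}
A_1&=e\cdot Re+2\,e\cdot S\,q,&\qquad A_k&=-U\cdot R^{k-2}U\quad(k\ge3\text{ odd}),\\
B_1&=Q\,e\cdot S-T\cdot U,&B_k&=-U\cdot R^{k-2}V\quad(k\ge2),\\
P_j&=\mathrm{tr}\,R^{2j},&C_k&=-V\cdot R^{k-2}V\quad(k\ge2\text{ even}).
\end{aligned}\tag{3.6}
$$

These limits obey (2.2). They are gauge invariant: for $A_1$ this follows directly from (3.4), and $B_1=-\frac12dA_1$. The remaining forms need a rescaling:

$$
-c^{-2}\mathcal B_0\to qQ,\qquad -c^{-2}d\mathcal B_0\to Q^2,\qquad \frac{\mathcal L_p}{(D-2p)c}\to L_p=q\,\epsilon R^pe^{n-2p}.\tag{3.7}
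$$

Here $0\le 2p\le n$, and $\epsilon R^pe^{n-2p}$ means that all indices are contracted with $\epsilon_{a_1\dots a_n}=\epsilon_{0a_1\dots a_n}$. The $L_p$ are boost invariant because $q^2=0$.

## 4 Galilei-Cartan gravity in any dimension

We call *GC Lagrangian* any $D$-form that is a polynomial, with constant coefficients, in $q,e,\omega,\theta$ and their exterior derivatives, and whose action is invariant under compactly supported Galilei gauge transformations. Invariance up to a boundary term is thus allowed.

Let $\mathcal G$ be the free graded-commutative algebra generated by $q$, $Q$ and the symbols (3.6).

**Theorem 1.** *Up to an exact form, the GC Lagrangians in $D\ge4$ dimensions are precisely*

$$
L=\sum_{2p\le n}\alpha_pL_p+f+L_{CS}(\omega),\tag{4.1}
$$

*where $f\in\mathcal G$ has degree $D$ and $dL_{CS}$ is a polynomial in the $P_j$.*

All these Lagrangians are admissible by Section 3. The next three subsections prove that there are no others.

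### 4.1 Field equations and gauge invariance

Denote the one-forms collectively by $\Phi^i$ and the field strengths (3.2) by $F^i$. As usual in Chern-Weil theory, we work in the free differential algebra generated by $\Phi^i$ and $d\Phi^i$. There, every closed element of positive degree is exact.

A polynomial of degree at most $D$ that vanishes on all configurations is zero in this algebra. Indeed, the values of $\Phi^i$ and $F^i$ at a point are arbitrary, up to the open condition of invertibility. Rescaling them separates the monomials, and each monomial of degree at most $D$ can be made non-zero.

Let $h$ be the odd derivation with $h\Phi^i=0$ and $h\,d\Phi^i=\delta\Phi^i$. Then $\delta=hd+dh$, so

$$
\delta L=\delta\Phi^i\,\frac{\partial I}{\partial F^i}+d(hL),\qquad I=dL.\tag{4.2}
$$

If all $\partial I/\partial F^i$ vanish, $I$ is a closed polynomial in the $\Phi^i$ alone, and hence zero. Thus the Euler-Lagrange forms and the formal $(D+1)$-form $I$ determine each other linearly.

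A gauge variation with parameters $\alpha^r$ has the form $\delta L=\alpha^rM_r+d\alpha^rN_r$. Invariance of the action requires $M_r=dN_r$, so $\delta L$ is exact and $\delta I=0$. When $I$ is written in terms of $\Phi^i$ and $F^i$, the form $d\alpha^r$ enters $\delta I$ only through $\delta\omega$ and $\delta\theta$. Therefore $I$ is a closed invariant polynomial of degree $n+2$ in $q,e,Q,T,R,S$ only.

By the first fundamental theorem for $SO(n)$ [9], rotation invariants are combinations of complete contractions with Kronecker deltas and at most one $\epsilon$. Thus $I=I_++I_-$, where $I_-$ contains one $\epsilon$ and $I_+$ contains none. The two parts have opposite parity under spatial reflections, so each is separately closed and invariant.

### 4.2 Terms with the Levi-Civita symbol

For $e$ and $R$, the form degree equals the number of indices. For $q$, $T$ and $S$ it is larger by one, and for $Q$ by two. The symbol $\epsilon$ absorbs $n$ indices, each delta absorbs two more, and the total degree is $n+2$. After discarding terms that vanish by index symmetry, the candidates are

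$$
\begin{gathered}
Q\,\epsilon R^pe^{n-2p},\qquad q\,\epsilon TR^pe^{n-2p-1},\qquad q\,\epsilon SR^pe^{n-2p-1},\\
\epsilon TSR^pe^{n-2p-2},\qquad \epsilon(Re)R^pe^{n-2p-1}.
\end{gathered}\tag{4.3}
$$

The last type vanishes identically, being proportional to the variation of the invariant $\epsilon R^pe^{n-2p}$ under the rotation generated by $R$. The fourth type is the only one whose boost variation contains both $Q$ and $S$, through $Q\,\epsilon\lambda SR^pe^{n-2p-2}$. It therefore cannot occur. The first type is removed by subtracting multiples of

$$
dL_p=Q\,\epsilon R^pe^{n-2p}-(n-2p)\,q\,\epsilon TR^pe^{n-2p-1}.\tag{4.4}
$$

What remains is a closed form $qK$, with $K$ independent of $q$. Setting the generator $q$ to zero in $QK-q\,dK=0$ gives $QK=0$, so $K=0$. Hence $I_-=\sum_p\alpha_p\,dL_p$.

### 4.3 Terms without the Levi-Civita symbol

We show in three steps that $I_+$ is a polynomial in the generators of $\mathcal G$.

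First, an invariant that vanishes at $T=0$ is zero. Otherwise, let $F_m$ be its non-zero part of lowest order $m\ge1$ in $T$. The part of order $m-1$ of the boost variation is $Q\lambda^a\,\partial F_m/\partial T^a$. Its vanishing forces $F_m=0$, a contradiction.

Second, the restriction of $I_+$ to $T=0$ is a polynomial in $q$, $Q$, $P_j$ and the chains $e\cdot R^ke$, $e\cdot R^kS$, $S\cdot R^kS$. At $T=0$, the forms (3.6) become

$$
\begin{aligned}
C_k&=-Q^2\,S\cdot R^{k-2}S,\\
B_k&=Q\,e\cdot R^{k-1}S-qQ\,S\cdot R^{k-2}S,\\
A_k&=e\cdot R^ke+2\,e\cdot R^{k-1}S\,q,
\end{aligned}\tag{4.5}
$$

where the last term of $B_k$ is absent for $k=1$. This triangular system expresses $Q^2$ times each non-zero chain as a polynomial in the generators. By the first step,

$$
Q^mI_+=g\tag{4.6}
$$

for some $m\ge0$ and some $g\in\mathcal G$.

Third, we cancel the powers of $Q$. Assign the weights

$$
\nu(q)=\nu(Q)=0,\qquad \nu(e)=\nu(T)=1,\qquad \nu(R)=2,\qquad \nu(S)=3 .\tag{4.7}
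$$

The generators of $\mathcal G$ are homogeneous of even weight, and a boost lowers the weight by one. We may thus treat each homogeneous component of (4.6) separately. Its weight is even and at most $\frac32(n+2)<2n+2$, so $\nu\le2n$.

At $S=0$, the forms $A_k,B_k,C_k$ reduce to $e\cdot R^ke$, $e\cdot R^kT$, $T\cdot R^kT$, and $\nu$ counts indices. By Appendix A, monomials in these chains and the $P_j$ are linearly independent for $\nu\le2n$. If $m>0$, setting $Q=S=0$ in (4.6) therefore shows that every monomial of $g$ contains $Q$. We cancel one factor and repeat until $m=0$.

The same independence shows that the generators obey no relations in degrees up to $n+3\le2n$. Hence $I_+$ is a closed element of $\mathcal G$ itself. By (2.2), $\mathcal G$ is freely generated by the closed forms $P_j$ and the pairs

$$
(q,dq),\qquad (A_k,dA_k)\quad(k\text{ odd}),\qquad (B_k,dB_k)\quad(k\ge2\text{ even}).\tag{4.8}
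$$

Such pairs do not contribute to cohomology, so the cohomology of $\mathcal G$ is the polynomial algebra in the $P_j$. Thus $I_+=df+dL_{CS}$, which completes the proof of Theorem 1.

### 4.4 The non-relativistic limit

Consider MZ Lagrangians whose couplings are arbitrary functions of $c$. We say that they have a limit if their Euler-Lagrange forms with respect to $q,e,\omega,\theta$ converge pointwise on every configuration as $c\to\infty$. This includes Lagrangians that converge only after a total derivative is subtracted.

Split $\mathcal G=\mathcal G_{\rm even}\oplus\mathcal G_{\rm odd}$ according to the total number of generators $q$ and $Q$ in a monomial. Both parts are preserved by $d$.

**Theorem 2.** *The limits of MZ theories are precisely the theories (4.1) with $f\in\mathcal G_{\rm even}$. Equivalently, they are the GC theories for which $dL$ is invariant under $(q,\theta)\to(-q,-\theta)$ combined with the reflection of one spatial frame axis. Every GC theory in dimension $D\ge4$ is a limit if and only if $D=4$, $7$ or $11$.*

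To prove this, note that $\mathcal G_{\rm even}$ is freely generated by $qQ$, $Q^2$ and the symbols (3.6). Define an algebra homomorphism $\varphi_c$ by

$$
qQ\mapsto-c^{-2}\mathcal B_0,\qquad Q^2\mapsto-c^{-2}d\mathcal B_0,\qquad (A_k,B_k,C_k,P_j)\mapsto(\mathcal A_k,\mathcal B_k,\mathcal C_k,\mathcal P_j).\tag{4.9}
$$

It commutes with $d$, and $\varphi_c(f)\to f$ by Section 3. Its image contains every polynomial in the forms (2.1), because $\mathcal C_0=d\mathcal B_0+\mathcal A_1$.

Choose Lagrangians $\ell_i$ consisting of the $L_p$, the Chern-Simons forms, and elements of $\mathcal G_{\rm even}$ whose derivatives are a basis of $d\mathcal G_{\rm even}$ in degree $D+1$. The $d\ell_i$ are linearly independent. Let $\ell_i(c)$ be the Lorentzian counterparts, normalized as in (3.7) and (4.9), so that $d\ell_i(c)\to d\ell_i$. Any family of MZ Lagrangians then satisfies

$$
dL(c)=\sum_ia_i(c)\,d\ell_i(c).\tag{4.10}
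$$

By Section 4.1, a limit exists exactly when (4.10) converges in the finite-dimensional space of formal $(D+1)$-forms. Since the $d\ell_i$ are independent, this happens exactly when every $a_i(c)$ converges. The limit is then a combination of the $\ell_i$, and constant $a_i$ produce every such combination.

The discrete transformation in the theorem fixes the $L_p$, the forms (3.6) and $\mathcal G_{\rm even}$, and changes the sign of $\mathcal G_{\rm odd}$. This gives the second characterization.

It remains to count. The monomials in the symbols (3.6), and those in the $P_j$ alone, have the generating functions

$$
J(t)=\prod_{j\ge1}\frac{(1+t^{4j+1})(1+t^{4j+3})}{(1-t^{4j})^2(1-t^{4j+4})},\qquad \Pi(t)=\prod_{j\ge1}\frac1{1-t^{4j}}.\tag{4.11}
$$

The generating function of $\mathcal G$ is $J/(1-t)$. If $r_D$ is the rank of $d$ in degree $D$, then $\dim\mathcal G^D=r_D+r_{D-1}+[t^D]\Pi$. The number of independent GC couplings is therefore

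$$
N_D=\Big\lfloor\frac{D+1}2\Big\rfloor+[t^D]\,\frac{J/(1-t)-\Pi}{1+t}+[t^{D+1}]\,\Pi .\tag{4.12}
$$

The part $\mathcal G_{\rm odd}$ has generating function $(t+t^2)J/(1-t^4)$ and no cohomology. The number of couplings with no relativistic origin is thus

$$
N_D^{\rm odd}=[t^D]\,\frac{t\,J(t)}{1-t^4}.\tag{4.13}
$$

This is non-zero exactly when $D-1$ is a multiple of four plus a possibly empty sum of distinct numbers from $5,7,9,\dots$. The numbers $4m$, $4m+5$, $4m+7$ and $4m+14$, with $m\ge0$, are of this form. They cover every integer $\ge3$ except $3$, $6$ and $10$. These three are not of this form, since two distinct odd summands already add up to at least $12$. This proves Theorem 2.

From $J=1+2t^4+t^5+t^7+6t^8+3t^9+3t^{11}+\dots$, we obtain:

| $D$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|
| GC couplings | 3 | 6 | 4 | 10 | 9 | 14 | 10 | 21 |
| Limits of MZ couplings | 3 | 3 | 3 | 10 | 8 | 5 | 6 | 21 |

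The first terms with no relativistic origin are $qQ^2$, $qP_1$ and $qA_1$ in five dimensions, and $qB_1$ in six. For $D=5,6,9$ the only limits are the $L_p$, so no scaling keeps the boost connection in the field equations.

### 4.5 The Newtonian potential

For a function $\phi$, let $\xi_a$ be its spatial gradient, so that $\xi\cdot e=d\phi$ modulo $q$. Adding $\phi$ to the Newtonian potential means

$$
\theta^a\longrightarrow\theta^a+\xi^aq .\tag{4.14}
$$

When $Q=T=0$, this changes $S$ by $\mathcal D\xi\,q$. It therefore adds $(\Delta\phi)\,q\otimes q$ to the Ricci tensor, where $\Delta$ is the spatial Laplacian.

**Theorem 3.** *In any GC theory, the shift (4.14) maps solutions with $Q=T=0$ to solutions, for every function $\phi$. The same holds in the presence of matter that does not couple to $\theta$.*

The shift preserves $q,e,\omega,R,Q$ and $T$. For $Q=T=0$ we have $V=0$, and $U=0$ by the Bianchi identity. All generators in (3.6) other than $A_1$, $B_1$ and $P_j$ are quadratic in $U$ and $V$, so they vanish together with their first derivatives. Among $B_1$ and its first derivatives with respect to the field strengths, only $\partial B_1/\partial Q=e\cdot S$ survives. The form $A_1$ contains $S$ only through $e\cdot S$, and its derivatives do not contain $S$. Neither do the $P_j$ or the forms (4.4).

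By (4.2), the field equations at $Q=T=0$ thus contain the boost connection only through $e\cdot S$. Using $q\,\mathcal De=qT=0$, this form changes by

$$
e\cdot\mathcal D\xi\;q=-d(\xi\cdot e)\,q=0 .\tag{4.15}
$$

The matter currents and matter equations are unchanged, which proves the theorem. In particular, no GC theory imposes the Poisson equation on its torsionless solutions.

## 5 Galilei-Cartan gravity in four dimensions

By Theorem 1, the four-dimensional theories are combinations of $L_0$, $L_1$ and $A_1$. We write

$$
L=2\kappa\,q\,\epsilon_{abc}(R^{ab}+\Lambda e^ae^b)e^c+zA_1,\qquad \kappa z\neq0 .\tag{5.1}
$$

For $\Lambda=0$ this is the GC action of [4], with $z=z_1$ and topological terms omitted. For $\Lambda\ne0$ it is the action found inconsistent in Appendix A of that paper. Its derivative is

$$
I=2\kappa\,\epsilon_{abc}\big[Q(R^{ab}+\Lambda e^ae^b)e^c-q(R^{ab}+3\Lambda e^ae^b)T^c\big]-2z\,(Q\,e\cdot S-T\cdot U).\tag{5.2}
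$$

Define the matter currents by $\delta L_m=\delta q\,\tau+\delta e^a\tau_a+\delta\omega^{ab}\sigma_{ab}+\delta\theta^a\sigma_a$. Then (4.2) gives

$$
2\kappa\,\epsilon_{abc}(R^{ab}+\Lambda e^ae^b)e^c-2z\,e\cdot S=-\tau,\tag{5.3}
$$

$$
-2\kappa\,q\,\epsilon_{abc}(R^{bc}+3\Lambda e^be^c)+2zU_a=-\tau_a,\tag{5.4}
$$

$$
2\kappa\,\epsilon_{abc}(Qe^c-T^cq)+z(T_ae_b-T_be_a)=-\sigma_{ab},\tag{5.5}
$$

$$
-2z(Qe_a-T_aq)=-\sigma_a .\tag{5.6}
$$

### 5.1 Newtonian absolute time

Put $\vartheta^A=(q,e^a)$, $\Theta^A=(Q,T^a)$ and $\Sigma^{AB}=\Theta^A\vartheta^B-\Theta^B\vartheta^A$. Equations (5.5) and (5.6) say that

$$
\Sigma^{0a}=\frac{\sigma^a}{2z},\qquad \Sigma^{ab}=-\frac{\sigma^{ab}}z-\frac\kappa{z^2}\,\epsilon^{abc}\sigma_c .\tag{5.7}
$$

Let $\iota_A$ be contraction with the frame dual to $\vartheta^A$, and let $\psi=\iota_B\Theta^B$. Then $\iota_B\Sigma^{AB}=\Theta^A-\psi\vartheta^A$ and $\iota_A\iota_B\Sigma^{AB}=4\psi$. Hence

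$$
\Theta^A=\iota_B\Sigma^{AB}+\tfrac14\big(\iota_C\iota_B\Sigma^{CB}\big)\vartheta^A .\tag{5.8}
$$

Both $\Theta$ and $\Sigma$ have 24 components, so the map between them is bijective. Thus (5.7) and (5.8) solve (5.5) and (5.6) for arbitrary spin currents. Time is absolute if and only if the $A=0$ component of (5.8) vanishes. In vacuum, and for all matter that does not couple to the connection,

$$
Q=0,\qquad T^a=0 .\tag{5.9}
$$

Absolute time is then a consequence of the field equations.

### 5.2 An accidental gauge symmetry

At fixed $q$ and $e$, consider the shift

$$
\delta\omega^{ab}=\epsilon^{abc}\beta_c\,q,\qquad \delta\theta^a=\epsilon^{abc}e_b\beta_c-\gamma^aq,\tag{5.10}
$$

with arbitrary functions $\beta_a,\gamma_a$. It preserves $T$ and $Q$. It is the most general shift that does so: the condition $\delta\omega\,e+\delta\theta\,q=0$ forces $\delta\omega$ to vanish modulo $q$, by the uniqueness argument for the Levi-Civita connection, and then fixes $\delta\theta$ modulo $q$. This is the familiar two-form ambiguity of Galilei connections [10].

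Multiply (5.10) by the left-hand sides of (5.5) and (5.6). The terms containing $T$ add up to $2z\,\epsilon^{abc}\beta_cT_a(qe_b+e_bq)=0$. Up to an exact form, what remains is

$$
\delta L=2z\,Q\,\Xi,\qquad \Xi=\epsilon_{abc}\beta^ae^be^c+q\Big(\gamma_a+\frac{2\kappa}z\beta_a\Big)e^a .\tag{5.11}
$$

Since $q$, $e$ and $T$ do not change, (5.11) also holds for finite shifts.

The map $(\beta,\gamma)\mapsto\Xi$ is a pointwise isomorphism onto the two-forms. For any one-form $\chi$, we can therefore choose the shift so that $\Xi=d\chi$. Then $\delta L$ is exact, and **the action has an off-shell gauge symmetry with a one-form parameter**. The case $\chi=\phi q$ is (4.14).

A two-form multiplier imposing $dq=0$, with this kind of gauge symmetry, was added by hand in [11, Sect. 3.4]. Here it is already part of the connection.

### 5.3 Vacuum solutions

By (5.9), we have $U=0$ and, locally, $q=dt$. The pullback of $\omega$ to each leaf $t=\text{const}$ is its Levi-Civita connection. Equation (5.4) becomes

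$$
q\,(R^{ab}+3\Lambda e^ae^b)=0,\tag{5.12}
$$

so every leaf has constant sectional curvature $-3\Lambda$.

Choose a curve transverse to the leaves, an orthonormal spatial frame along it, and the corresponding normal coordinates on each leaf. In these coordinates the spatial metric is independent of $t$. A boost sets $e^a(\partial_t)=0$, and a rotation then makes $e^a$ equal to a fixed coframe $\bar e^a(x)$.

Let $\bar\omega$ be the Levi-Civita connection of $\bar e$. The pair $(\omega,\theta)=(\bar\omega,0)$ is torsionless, so the general torsionless connection is its shift by (5.10). The vector $\gamma$ is then the gravitational acceleration and $\beta$ is the Coriolis field.

With $\mathrm{vol}=\bar e^1\bar e^2\bar e^3$, we find

$$
\begin{aligned}
\epsilon_{abc}(R^{ab}+\Lambda e^ae^b)e^c&=-12\Lambda\,\mathrm{vol}+2\,d(q\,\beta\cdot e),\\
e\cdot S=d(\theta\cdot e)&=-d\big(\epsilon_{abc}\beta^ae^be^c+q\,\gamma\cdot e\big).
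\end{aligned}\tag{5.13}
$$

The only remaining equation, (5.3), therefore reads

$$
d\,\Xi=\frac{12\kappa\Lambda}z\,\mathrm{vol}.\tag{5.14}
$$

In vector notation,

$$
\mathrm{div}\,\beta=\frac{6\kappa\Lambda}z,\qquad \mathrm{curl}\Big(\gamma+\frac{2\kappa}z\beta\Big)=2\,\partial_t\beta .\tag{5.15}
$$

The right-hand side of (5.14) is closed. By the Poincaré lemma, local solutions exist and any two differ by some $d\chi$. We have proved the following.

**Theorem 4.** *For every $\Lambda$, the theory (5.1) has local vacuum solutions. All of them are torsionless, and all are locally equivalent under diffeomorphisms, Galilei gauge transformations and the symmetry $\Xi=d\chi$.*

The theory thus has no local degrees of freedom. Its field equations do not determine the boost connection, or even its curvature, from $q$ and $e$.

### 5.4 The cosmological constant

For $\Lambda>0$ there is a global solution on $\mathbb R\times H^3$. With $\mu=\sqrt{3\Lambda}$ and $b=\kappa\mu/z$, take

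$$
\begin{gathered}
q=dt,\qquad e^1=\exp(\mu x^3)\,dx^1,\qquad e^2=\exp(\mu x^3)\,dx^2,\qquad e^3=dx^3,\\
\omega^{12}=b\,q,\qquad \omega^{13}=\mu e^1,\qquad \omega^{23}=\mu e^2,\qquad \theta^a=b\,(e^2,-e^1,0).
\end{gathered}\tag{5.16}
$$

The torsions vanish, and the curvatures are

$$
\begin{aligned}
R^{12}&=-\mu^2e^1e^2,&\qquad S^1&=-b\mu\,e^2e^3-b^2qe^1,\\
R^{13}&=-\mu^2e^1e^3+b\mu\,qe^2,&S^2&=b\mu\,e^1e^3-b^2qe^2,\\
R^{23}&=-\mu^2e^2e^3-b\mu\,qe^1,&S^3&=-2b\mu\,e^1e^2 .
\end{aligned}\tag{5.17}
$$

Equation (5.12) is manifest. The left-hand side of (5.3) equals $(-8\kappa\mu^2+8zb\mu)\,\mathrm{vol}$, which vanishes. The solution is homogeneous but has a preferred direction. It therefore lies outside the isotropic curvature ansatz on which the inconsistency argument of [4] rests.

Two restrictions on $\Lambda$ do hold. On a leaf, (5.3) and (5.12) give

$$
z\,e\cdot S=z\,d(\theta\cdot e)=-12\kappa\Lambda\,\mathrm{vol}.\tag{5.18}
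$$

First, the boost gauge can be fixed globally by choosing a vector field $v$ with $q(v)=1$ and setting $e^a(v)=0$. Then $\theta\cdot e$ is globally defined, and Stokes' theorem excludes closed leaves when $\Lambda\neq0$. For $\Lambda<0$ it also excludes complete leaves, which would be compact.

Second, a torsionless Lorentzian configuration obeys $\Omega^0{}_aE^a=0$, that is, $e\cdot S=0$, at every $c$. Hence a solution of (5.1) with $\Lambda\ne0$ is never a $C^1$ limit of such configurations. In this sense the conclusion of [4] holds for limits of torsionless solutions, although it fails for the limit theory.

### 5.5 Solutions in the presence of matter

For matter that does not couple to the connection, (5.9) and the symmetry of Section 5.2 remain valid. Equation (5.4) then gives the curvature of the leaves algebraically in terms of $\tau_a$.

For a source that couples only to $q$, the derivation of Section 5.3 applies unchanged and yields

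$$
z\,d\,\Xi=12\kappa\Lambda\,\mathrm{vol}-\tfrac12\tau .\tag{5.19}
$$

This is locally solvable if and only if $d\tau=0$. For a static density, $\tau=-\rho\,\mathrm{vol}$, it gives $\mathrm{div}\,\beta=(6\kappa\Lambda+\rho/4)/z$. The density is thus a monopole source for the Coriolis field, while $\mathrm{div}\,\gamma$ remains arbitrary.

## 6 Conclusions

We have determined all non-relativistic limits of Lovelock-Cartan actions under the contraction (3.1). Our results in dimension $D\ge4$ are the following.

- The most general polynomial first order Galilei Lagrangian is (4.1), with $N_D$ independent couplings given by (4.12).
- A discrete symmetry decides which theories are limits of MZ theories, whatever the scaling of the couplings. All of them are limits exactly for $D=4,7,11$.
- The Newtonian potential of a torsionless solution is always arbitrary.

In four dimensions we obtained more.

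- The torsion is given by (5.8) for any matter content, and absolute time is forced when the spin currents vanish.
- A one-form gauge symmetry makes all vacuum solutions locally equivalent.
- The cosmological constant is consistent, with (5.16) as an explicit vacuum.

We have not studied solutions with torsion for $D\ge5$. Our classification also excludes additional gauge fields and the Hodge star, so Theorem 3 is compatible with the action for Newtonian gravity of [12], which has more fields. Extensions to the Bargmann and Schrödinger groups remain to be considered.

## A Independence of the chains

We show that the monomials in

$$
e\cdot R^ke\ \ (k\text{ odd}),\qquad e\cdot R^kT,\qquad T\cdot R^kT\ \ (k\text{ even}),\qquad \mathrm{tr}\,R^{2j},\tag{A.1}
$$

with at most $2n$ indices and no repeated factor $e\cdot R^kT$, are linearly independent. We use the second fundamental theorem for $O(n)$ [9]: the complete pairings of $2m$ indices by Kronecker deltas are linearly independent tensors when $m\le n$.

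Fix the numbers of factors $e$, $T$ and $R$. Consider the finite group that permutes like factors and exchanges the two indices of any $R$. It acts on pairings with a minus sign for each transposition of two $e$'s and for each exchange within an $R$. The polynomial defined by a pairing is identified with its average over this group.

Averages from different orbits involve disjoint sets of pairings, so the non-zero ones are independent. An average is non-zero exactly when the stabilizer of the pairing acts with positive sign.

An orbit is a collection of open chains and closed loops, that is, a monomial. Its stabilizer is generated by symmetries of single components and by exchanges of identical components. The signs are as follows.

- Reversing $e\cdot R^ke$ gives $(-1)^{k+1}$.
- Reversing $T\cdot R^kT$ or $\mathrm{tr}\,R^k$ gives $(-1)^k$, and rotating a loop gives $+1$.
- The chain $e\cdot R^kT$ has no symmetry.
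- Exchanging identical components gives $-1$ only for two copies of $e\cdot R^kT$.

All signs are positive for the monomials in question, which proves the claim.
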